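# Doubling and the measure contraction property: a one-dimensional proof of Rizzi's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rizzi showed that for $N\ge5$ there is a smooth metric measure space with boundary that satisfies $\mathrm{MCP}(0,N-1)$ and whose double has sharp exponent $N$. His proof rests on the sub-Riemannian geometry of the Grushin plane. We give a half-page proof, directly from the definition, using a weighted interval. It works for every real $N>2$, and this range is optimal.

## 1. Statement and context

We use the definitions of [R]. A *smooth metric measure space (m.m.s.) with boundary* is a smooth manifold $X$ with nonempty boundary, a complete distance $d$ compatible with its topology, and a measure $m$ with smooth positive density. Its *double* consists of two copies of $X$ identified along $\partial X$, with the sum of the two measures. Points $p,q$ in different copies are at distance $\inf_{z\in\partial X}\,(d(p,z)+d(z,q))$.

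Geodesics are minimizing, have constant speed, and are parametrized on $[0,1]$. Let $P\ge1$. A space has the *measure contraction property* $\mathrm{MCP}(0,P)$ of Ohta and Sturm [O, S] if for each point $p$ there is a measurable choice of geodesics $t\mapsto\phi_t(q)$ from $p$ to $q$ such that
$$m(\phi_t(A))\ge t^P\,m(A)$$
for all $t\in[0,1]$ and all measurable $A$ with $0<m(A)<\infty$.

**Rizzi's theorem** [R, Theorem 2]. *For any $N\ge5$ there is a smooth m.m.s. with boundary that satisfies $\mathrm{MCP}(0,N-1)$ and whose double satisfies $\mathrm{MCP}(0,N)$ but not $\mathrm{MCP}(0,N-\varepsilon)$ for any $\varepsilon>0$.*

### Previous work

Rizzi's example for $N=5$ is the Grushin half-plane. His proof uses the geodesics and cut locus of the Grushin plane, a case analysis of a trigonometric Jacobian inequality, and the theorem of Barilari and Rizzi [BR] that the whole plane has sharp exponent $5$. Larger $N$ come from products with Euclidean spaces, which as written gives integer $N$. He leaves open whether the bound $N\ge5$ is optimal. Albert and Borza [AB] recently reproved and generalized the result for the whole plane, again through its exponential map.

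Kapovitch, Ketterer and Sturm [KKS] gave another example, an Alexandrov space, for which gluing destroys a measure contraction property. The closest precedent for our construction is Ketterer's observation [K, Example 2] that $([\epsilon,\pi-\epsilon],\sin r\,dr)$ satisfies the stronger condition $\mathrm{RCD}(1,2)$ while its double does not. I know of no earlier proof of Rizzi's sharp statement that avoids the Grushin plane.

### What is new

**Theorem 1.** *Let $M,N>1$ be real, and put $a=M-1$ and $L=N-1$. The interval*
$$X=[a,a+L],\qquad d(s,s')=|s-s'|,\qquad dm=s^a\,ds$$
*satisfies $\mathrm{MCP}(0,M)$. Its double satisfies $\mathrm{MCP}(0,P)$ if and only if $P\ge N$.*

Since $a>0$, the density is smooth and positive up to the boundary. **Taking $M=N-1$ therefore proves Rizzi's theorem for every real $N>2$.** For $N=5$ the example is $[3,7]$ with the measure $s^3\,ds$. Other choices of $M$ show that doubling can raise the exponent by an arbitrarily large amount.

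Section 2 is the whole proof, and it uses only one-variable calculus. The later sections are complements:

- Section 3 shows that the range $N>2$ is optimal, which answers Rizzi's question. It also gives higher-dimensional examples with connected boundary and real-analytic double.
- Section 4 gives a short derivation of the exponents $4$ and $5$ for Rizzi's own example.

## 2. Proof of Theorem 1

The double $Z$ of $X$ is a circle of length $2L$ with its arc-length distance. Let $h$ denote the density of the measure on either space. It is continuous, and $h(s)=s^a$ on each copy of $X$.

Fix a point $p$ of $X$ or of $Z$. The geodesic from $p$ to $q$ is unique unless $q$ is the antipode of $p$ in $Z$, where we may choose either one. In signed arc length measured from $p$, the map $\phi_t$ is multiplication by $t$. Hence
$$m(\phi_t(A))=t\int_A h(\phi_t(q))\,dq .$$
Since $A$ is arbitrary and $h$ is continuous, $\mathrm{MCP}(0,P)$ holds if and only if
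$$h(\gamma_t)\ge t^{P-1}h(\gamma_1)\qquad(0<t\le1)\tag{1}$$
for every geodesic $\gamma$ whose endpoints are not antipodal.

**The interval satisfies $\mathrm{MCP}(0,M)$.** In $X$ we have $\gamma_t=(1-t)\gamma_0+t\gamma_1\ge t\gamma_1$. Raising this to the power $a=M-1$ gives (1) with $P=M$.

**The circle satisfies $\mathrm{MCP}(0,P)$ for $P\ge N$.** On each copy of $X$ we have $0<(\log h)'=a/s\le1$, so $\log h$ is $1$-Lipschitz on $Z$. Geodesics have length at most $L$, and $e^{t-1}\ge t$. Therefore
$$h(\gamma_t)\ge e^{-(1-t)L}\,h(\gamma_1)\ge t^{L}\,h(\gamma_1)\ge t^{P-1}h(\gamma_1).$$

**No smaller exponent works.** Suppose (1) holds on $Z$. Let $a<s<a+L$ and $0<\ell<L$. Take the arc of length $\ell$ that ends at the point $s$ of one copy, arriving in the direction of increasing $s$. It is a geodesic, and for $t$ close to $1$ inequality (1) reads
$$a\log\frac{s-(1-t)\ell}{s}\ \ge\ (P-1)\log t .$$
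Divide by $1-t$ and let $t\uparrow1$ to get $a\ell/s\le P-1$. Letting $s\downarrow a$ and $\ell\uparrow L$ gives $L\le P-1$, that is, $P\ge N$. ∎

**Why it works.** Condition (1) bounds the product of a geodesic's length and the slope of $\log h$ at its endpoint. The slope is greatest at $s=a$. In the interval, a geodesic that arrives uphill near $a$ must be short. In the circle it can have length almost $L$.

Criterion (1) is the standard description of MCP densities on an interval; see [CM, Lemma 2.13] and [HM, Lemma 4.1]. The sensitivity of MCP to the size of the space goes back to Sturm [S, Remark 5.6].

## 3. Two complements

The condition $\mathrm{MCP}(0,N-1)$ is defined only for $N\ge2$. The next proposition shows that Rizzi's statement is false for $N=2$, so it holds exactly when $N>2$.

**Proposition 2.** *If a smooth m.m.s. with boundary satisfies $\mathrm{MCP}(0,1)$, then so does its double.*

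*Proof.* The space $X$ is geodesic, hence connected. Choose a ball $B(o,3R)$ of finite measure. For $p\in B(o,R)$ and $r\le 2R$, contracting $B(o,R)$ towards $p$ gives
$$m(B(p,r))\ge\frac r{2R}\,m(B(o,R)).$$
So an $r$-separated subset of $B(o,R)$ has $O(1/r)$ points, and this ball has Hausdorff dimension at most $1$. The topological dimension of a separable metric space is at most its Hausdorff dimension [HW, Chapter VII]. Thus $X$ is a connected one-dimensional manifold with nonempty boundary. Being complete and geodesic, it is isometric to a compact interval or a closed half-line.

Let $I\subset I'$ be nondegenerate compact intervals in $X$. Then $I$ is the image of $I'$ under a homothety of ratio $|I|/|I'|$ centred at a point of $I'$, so
$$m(I)\ge \frac{|I|}{|I'|}\,m(I').$$
The same holds for the closures of the components of $I'\setminus I$. Since $m$ has no atoms, adding these inequalities forces equality in each. Hence $m$ is a constant multiple of length. The double is then a circle or a line with constant density, and it satisfies $\mathrm{MCP}(0,1)$. ∎

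In Theorem 1 the boundary is disconnected and the doubled density has corners. Neither feature is essential.

**Proposition 3.** *Let $n\ge2$ be an integer and let $M,N>n$ be real. Give the round hemisphere $\{z\ge0\}\subset S^n$ the density $h=(b^2+z^2)^{(M-n)/2}$, where $z$ is the last coordinate and $b>0$. It satisfies $\mathrm{MCP}(0,M)$. For a suitable $b$, its double satisfies $\mathrm{MCP}(0,P)$ if and only if $P\ge N$.*

*Proof.* The double is $S^n$ with the analytic density $h$. In polar coordinates about the base point, the Jacobian of $\phi_t$ at distance $r\in(0,\pi)$ is
$$t\left(\frac{\sin tr}{\sin r}\right)^{n-1}\ge t^n .$$
Along a geodesic of the hemisphere, $z$ is nonnegative and therefore concave. So $z(\gamma_t)\ge t\,z(\gamma_1)$ and $h(\gamma_t)\ge t^{M-n}h(\gamma_1)$. This gives $\mathrm{MCP}(0,M)$.

On the sphere, $\mathrm{MCP}(0,P)$ says that $r^{1-P}(\sin r)^{n-1}h(\sigma(r))$ is nonincreasing on $(0,\pi)$ for every unit-speed great circle $\sigma$. For each $r$, the velocity $\dot\sigma(r)$ can be any unit tangent vector at any point. Taking logarithmic derivatives, the condition becomes
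$$P\ge\nu(\Lambda):=\sup_{0<r<\pi}\big(1+(n-1)\,r\cot r+\Lambda r\big),\qquad\Lambda=\max|\nabla\log h|.$$
The function $\nu$ is $\pi$-Lipschitz, with $\nu(0)=n$ and $\nu(\Lambda)\ge1+\pi\Lambda/2$. It therefore takes the value $N$ at some $\Lambda>0$. Finally, writing $z=\sin\theta$,
$$\Lambda=\max_\theta\frac{(M-n)\sin\theta\cos\theta}{b^2\cos^2\theta+(1+b^2)\sin^2\theta}=\frac{M-n}{2b\sqrt{1+b^2}},$$
which takes every positive value as $b$ varies. ∎

## 4. The Grushin example

The result of this section is known, and nothing above depends on it.

The Grushin plane $\mathbb G$ is $\mathbb R^2$ with Lebesgue measure and the following distance. A Lipschitz curve $(\xi,\eta)$ is *admissible* if $\dot\eta=w\xi$ for a bounded measurable $w$. Its length is $\int_0^1(\dot\xi^2+w^2)^{1/2}$ and its energy is $\int_0^1(\dot\xi^2+w^2)$, with $w=0$ where $\xi=0$. The distance is the infimum of lengths.

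We use only the basic facts that this distance is proper and geodesic, that it induces the usual topology, and that its geodesics are the admissible curves of least energy between their endpoints [ABB, Chapter 3].

Let $\mathbb G_+=\{x\ge0\}$. The fold $(x,y)\mapsto(|x|,y)$ preserves length, so $\mathbb G_+$ is geodesic. Reflection in the $y$-axis is a measure-preserving isometry, and every curve between the two halves meets that axis. Hence $\mathbb G$ is the double of $\mathbb G_+$.

**Theorem 4** ([R], [BR]). *$\mathbb G_+$ satisfies $\mathrm{MCP}(0,P)$ if and only if $P\ge4$, and $\mathbb G$ satisfies it if and only if $P\ge5$.*

*Proof.* For $|v|<\pi$ put
$$S(t)=\frac{\sin vt}{v},\qquad T(t)=\int_0^t\tau S(\tau)\,d\tau,$$
with $S(t)=t$ if $v=0$. Integration by parts gives $t\dot S=S-v^2T$. On $(0,1]$ the function $S(t)/t$ is positive and nonincreasing. Since $T(t)/t^3=\int_0^1r^2\,\frac{S(tr)}{tr}\,dr$, it follows that
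$$T(t)\ge t^3\,T(1),\qquad T(t)\ge \tfrac13t^2S(t).\tag{2}$$

**Geodesics.** By vertical translation, take the base point to be $(x_0,0)$. For $u\in\mathbb R$ and $|v|<\pi$, with $(x_0,u)\ne(0,0)$, set
$$x(t)=x_0\cos vt+uS(t),\qquad y(t)=v\int_0^tx^2 .$$
An admissible curve $(\xi,\eta)$ with the same endpoints has energy
$$\int_0^1(\dot\xi^2-v^2\xi^2)+\int_0^1(w-v\xi)^2+2v\,y(1).$$
Write $\xi=x+\zeta$, so that $\zeta(0)=\zeta(1)=0$. Since $\ddot x=-v^2x$, this energy exceeds that of $(x,y)$ by
$$\int_0^1(\dot\zeta^2-v^2\zeta^2)+\int_0^1(w-v\xi)^2 .$$
By Wirtinger's inequality $\int_0^1\dot\zeta^2\ge\pi^2\int_0^1\zeta^2$, the curve $(x,y)$ is the unique geodesic between its endpoints. It determines $(u,v)$, so the maps
$$E_t(u,v):=(x(t),y(t))=E_1(tu,tv),\qquad 0<t\le1,$$
are injective.

The image of $E_1$ contains every $(x_1,y_1)$ with $x_1\ne-x_0$. To see this, for each $v$ choose $u$ so that $x(1)=x_1$. Then
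$$x(t)=\frac{x_0S(1-t)+x_1S(t)}{S(1)},\qquad\int_0^1x=(x_0+x_1)\frac{\tan(v/2)}v .\tag{3}$$
By Cauchy–Schwarz, $y(1)\to\pm\infty$ as $v\to\pm\pi$, so $y(1)$ takes the value $y_1$. Formula (3) also shows that the geodesic stays in $\mathbb G_+$ when $x_0,x_1\ge0$.

Thus $\phi_t=E_t\circ E_1^{-1}$ outside a null set, on which any measurable choice of geodesics will do.

**Jacobian.** Let $J(t)=\det DE_t=x_uy_v-x_vy_u$. The quantity $c=\dot x^2+v^2x^2=u^2+v^2x_0^2$ is constant in $t$. For $\delta=\partial_u$ or $\partial_v$, the equations $\ddot x=-v^2x$ and $\dot y=vx^2$ give the Gauss lemma
$$\frac d{dt}(\dot x\,\delta x+v\,\delta y)=\tfrac12\,\delta c .$$
Hence $\dot x\,x_u+vy_u=tu$ and $\dot x\,x_v+vy_v=tvx_0^2$, so $vJ=t(vx_0^2\,x_u-u\,x_v)$. Substituting $x_u=S$ and $x_v=-v(tx_0S+uT)$, and using continuity at $v=0$, we get
$$J=tF,\qquad F=u^2T+x_0(x_0+tu)S=c\,T+t\,x_0\,x(t).\tag{4}$$
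The first expression for $F$ is the one used in [R]. By (2), $F\ge S\,(x_0^2+tux_0+t^2u^2/3)>0$.

By change of variables and continuity, $\mathrm{MCP}(0,P)$ is equivalent to $J(t)\ge t^PJ(1)$ for all parameters. For $\mathbb G_+$, only parameters with $x_0\ge0$ and $x(1)>0$ are needed.

**The half-plane.** Here $x\ge0$, so $x$ is concave and $x(t)\ge t\,x(1)$. By (2) and the second expression in (4),
$$F(t)\ge t^3c\,T(1)+t^2x_0\,x(1)\ge t^3F(1).$$
This is $\mathrm{MCP}(0,4)$.

**The plane.** Differentiate the first expression in (4), then complete the squares in $x_0$:
$$4F-t\dot F=u^2(4T-t^2S)+S\,(3x_0^2+2tux_0)+v^2T\,(x_0^2+tux_0)\ \ge\ u^2Q,$$
where $Q=(4-\tfrac14v^2t^2)\,T-\tfrac43t^2S$. We have $Q(0)=0$, and by (2),
$$\dot Q=v^2t\left(\tfrac56T-\tfrac14t^2S\right)\ge0 .$$
So $Q\ge0$, and $F/t^4$ is nonincreasing. This gives $\mathrm{MCP}(0,5)$.

**Sharpness.** As in [R], take $v=0$, so that $J=t^2(x_0^2+tux_0+t^2u^2/3)$. The choice $(x_0,u)=(0,1)$ gives $J=t^4/3$, which forces $P\ge4$ on $\mathbb G_+$. The choice $(x_0,u)=(1,-3)$ gives $J(1)=1$ and $\dot J(1)=5$, which forces $P\ge5$ on $\mathbb G$. ∎

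The versions for $\mathrm{MCP}(K,P)$ with $K\neq0$ follow by the usual argument, as in [R]. The case $K>0$ is impossible on an unbounded space, and the case $K=0$ implies the case $K<0$ [O]. Conversely, the dilations $(x,y)\mapsto(\lambda x,\lambda^2y)$ turn $\mathrm{MCP}(K,P)$ into $\mathrm{MCP}(\lambda^2K,P)$, and one lets $\lambda\to0$.
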